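# Novikov–Shubin invariants and quasi-isometry in finite volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** M. Gromov asked whether the Novikov–Shubin invariants depend only on the quasi-isometry type of the universal covering. We show that the answer is negative for complete manifolds of finite volume whose universal coverings have bounded geometry. We construct 3-manifolds of finite volume with curvature $-1\le K\le 0$ whose universal coverings are uniformly bi-Lipschitz equivalent and whose Novikov–Shubin invariants on functions fill the interval $[3,\infty]$. Examples in all other degrees follow. For closed manifolds we prove that the spectral density functions admit no uniform comparison. The question about the exponents of closed manifolds is not decided here.

## §0. Introduction

The invariants of S. Novikov and M. Shubin [NS] measure how fast the spectral density of the Laplacian on the universal covering decays at zero. For closed manifolds they are homotopy invariants, by a theorem of M. Gromov and M. Shubin [GS]. In [G2, §8.A] Gromov raised the question of their invariance under quasi-isometries.

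Several results support a positive answer. The existence of a spectral gap is preserved by bi-Lipschitz maps. On functions, the invariant of a closed manifold is determined by the growth and the amenability of its fundamental group, by the work of N. Varopoulos and R. Brooks; see [L, Theorem 2.55]. C. Pittet and L. Saloff-Coste [PS] proved that the whole decay of the return probability on a group is a quasi-isometry invariant. R. Sauer [S] established invariance in all degrees for a large class of amenable groups. In the opposite direction, K. Whyte [W] showed that quasi-isometries of nonamenable groups need not preserve the ratios of $L^2$-Betti numbers.

J. Cheeger and M. Gromov [CG] extended $L^2$ theory to complete manifolds of finite volume whose universal coverings have bounded geometry. The Novikov–Shubin invariants are defined for this class in the same way, so Gromov's question applies to it without change. For hyperbolic manifolds of finite volume the answer is positive, because the spectral density is a constant multiple of the Plancherel density. In this paper we answer the question for the whole class:

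*There is one bi-Lipschitz class of Hadamard 3-manifolds of bounded geometry whose members have quotients of finite volume with every Novikov–Shubin invariant $\alpha_0\in[3,\infty]$.*

This is the largest possible failure. In nonpositive curvature and dimension three one always has $\alpha_0\ge3$. The only value that is missing is the one that stands for a spectral gap, and that value is a bi-Lipschitz invariant.

We do not settle the original question, which concerns closed manifolds. For closed manifolds we prove a weaker statement: the spectral densities cannot be compared with constants depending only on the bi-Lipschitz constant and on bounds for the curvature and the volume.

Our manifolds are chains of flat circle bundles over surfaces. Infinite chains of this kind, with finite volume and bounded nonpositive curvature, were first constructed by Gromov [G1]. The argument rests on the following facts.

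- *The $n$-th bundle contains a flat region of width about $n$. These regions produce all the spectrum near zero, each in proportion to the length $w_n$ of the circle fiber.*
- *The length $w_n$ cannot be seen in the universal covering of the $n$-th bundle. With a suitable choice of gluings, the way the bundles are attached to each other records only the ratios $w_{n+1}/w_n$.*
- *Bounded changes of these ratios do not alter the bi-Lipschitz type of the universal covering, although they alter the decay of $w_n$.*

The last step uses an extension theorem of J. Behrstock and W. Neumann [BN], and the inductive method by which they compared universal coverings of compact graph manifolds.

In §1 we fix the definitions and prove two elementary lemmas. The manifolds are built in §2. In §3 we show that their universal coverings are bi-Lipschitz equivalent (Theorem 3.2). In §4 we compute their spectral density (Theorem 4.2). The main results are Theorems 5.1, 5.2 and 5.3.

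**Contents**

§1. Spectral density in finite volume.

§2. Chains of flat circle bundles.

§3. Bi-Lipschitz equivalence of the universal coverings.

§4. The spectrum near zero.

§5. Manifolds with prescribed Novikov–Shubin invariants.

## §1. Spectral density in finite volume

**1.1. Von Neumann dimension.** Let $M$ be a complete connected Riemannian manifold of finite volume, with universal covering $X$ and fundamental group $\Gamma$. We assume that $X$ has *bounded geometry*: its injectivity radius is positive, and its curvature tensor and all covariant derivatives of this tensor are bounded.

Choose a measurable fundamental domain $F\subset X$ and an orthonormal basis $(e_i)$ of $L^2\Omega^p(F)$. A closed $\Gamma$-invariant subspace $V\subset L^2\Omega^p(X)$ with orthogonal projection $P_V$ has dimension
$$\dim_\Gamma V=\sum_i\|P_Ve_i\|^2\in[0,\infty].$$
If $P_V$ has a continuous kernel $k$, this number equals $\int_F\operatorname{tr}k(x,x)\,dx$. We use the following standard properties; see [A] and [L, Chapter 1].

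(a) The dimension is additive on countable orthogonal sums, and it vanishes only for $V=0$.

(b) If there is an injective bounded $\Gamma$-map $V\to W$, then $\dim_\Gamma V\le\dim_\Gamma W$.

(c) Let $U\subset X$ be a domain with stabilizer $\Gamma_0$ whose distinct translates are disjoint. If $V_0\subset L^2(U)$ is closed and $\Gamma_0$-invariant, then the closed span of its translates has $\Gamma$-dimension $\dim_{\Gamma_0}V_0$.

**1.2. Definition.** *The spectral density function $N_p(M;\lambda)$ is the $\Gamma$-dimension of the spectral subspace of the Laplacian on $L^2\Omega^p(X)$ for the interval $(0,\lambda^2]$. If it is positive for all $\lambda>0$, the Novikov–Shubin invariant is*
$$\alpha_p(M)=\liminf_{\lambda\to0}\frac{\log N_p(M;\lambda)}{\log\lambda}\in[0,\infty].$$
*Otherwise one writes $\alpha_p(M)=\infty^+$.*

Bounded geometry and finite volume make $N_p(M;\lambda)$ finite. With this normalization a flat $d$-torus has $\alpha_0=d$. Other conventions differ by a factor $2$ or by a shift of the index.

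**1.3. Lemma.** *Suppose that $X$ is a Hadamard 3-manifold. Then*
$$N_0(M;\lambda)\le e(4\pi)^{-3/2}\operatorname{vol}(M)\,\lambda^3\qquad(\lambda>0),\tag{1-1}$$
*so that $\alpha_0(M)\ge3$. Whether $\alpha_0(M)=\infty^+$ depends only on the bi-Lipschitz type of $X$.*

*Proof.* The heat kernel of a Hadamard 3-manifold satisfies $p_t(x,x)\le(4\pi t)^{-3/2}$, by [DGM]. The indicator function of $[0,\lambda^2]$ is at most $e\cdot e^{-\mu/\lambda^2}$ as a function of $\mu\ge0$. This gives (1-1).

Since $X$ has infinite volume, it carries no nonzero harmonic $L^2$ function. By 1.1(a), $\alpha_0(M)=\infty^+$ if and only if $\inf\|du\|/\|u\|>0$, where $u$ runs over the nonzero compactly supported Lipschitz functions. This condition is bi-Lipschitz invariant. ∎

**1.4. Lemma.** *Let a lattice $\Lambda\subset\mathbf R^2$ of covolume $a$ act on the flat slab $\mathbf R^2\times[0,L]$. Let $\nu_D(\mu)$ and $\nu_N(\mu)$ be the $\Lambda$-dimensions of the spectral subspaces for $[0,\mu^2]$ of the Dirichlet and Neumann Laplacians. Then*
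$$\nu_D(\mu)\ge\frac{3aL\mu^3}{64\pi^2}\quad\text{if }\mu L\ge2\pi,\qquad\nu_N(\mu)\le\frac{a\mu^2}{4\pi}\Big(1+\frac{\mu L}{\pi}\Big).\tag{1-2}$$

*Proof.* Separation of variables gives
$$\nu(\mu)=\frac a{4\pi}\sum_j\Big(\mu^2-\frac{\pi^2j^2}{L^2}\Big)_+,$$
where $j\ge1$ in the Dirichlet case and $j\ge0$ in the Neumann case. If $\mu L\ge2\pi$, at least $\mu L/4\pi$ integers $j\ge1$ satisfy $j\le\mu L/2\pi$, and each of the corresponding terms is at least $3\mu^2/4$. In the Neumann case at most $1+\mu L/\pi$ terms are nonzero, and each is at most $\mu^2$. ∎

## §2. Chains of flat circle bundles

A constant is called *universal* if it depends only on the surface $S$ and the function $\varphi$ that we fix in 2.1 and 2.2.

**2.1. The surface $S$.** Give the sphere with six punctures a complete hyperbolic metric of finite area. Cut off the cusps along the horocycles of length $1$, which are embedded and disjoint [B, Theorem 4.4.6]. The result is a compact surface $S$; we fix an orientation of it.

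We give two boundary circles of $S$ the color $+$, two the color $-$, and two the color $0$. A boundary line of the universal covering $\tilde S$ receives the color of the circle that it covers.

**2.2. Collars.** Fix a smooth convex function $\varphi:[0,2]\to(0,1]$ that equals $e^{-t}$ near $t=0$ and equals a constant $c\in(0,1)$ on $[1,2]$. For $\rho\ge0$ put
$$f_\rho(r)=\begin{cases}e^{-r},&0\le r\le\rho,\\ e^{-\rho}\varphi(r-\rho),&\rho\le r\le\rho+2.\end{cases}$$
Then
$$c\,e^{-r}\le f_\rho(r)\le e^2e^{-r}.\tag{2-1}$$

The *collar of depth $\rho$* is $(\mathbf R/\mathbf Z)\times[0,\rho+2]$ with the metric $f_\rho(r)^2d\theta^2+dr^2$. It can be attached smoothly to any boundary circle of $S$ along $r=0$. Its curvature $-f_\rho''/f_\rho$ is nonpositive, and it is bounded, together with each of its derivatives, independently of $\rho$.

The area of a collar is at most $e^2$. Near its outer boundary a collar is a flat cylinder of circumference $ce^{-\rho}$. We call this number its *outer length*.

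**2.3. Weights.** Let $I$ be either $\mathbf Z$ or $\mathbf Z/2q\mathbf Z$ with $q\ge2$. For $n\in I$ let $|n|$ be the distance from $n$ to $0$, and put
$$L_n=|n|+1.$$
A *weight* on $I$ is a family $w=(w_n)$ of positive numbers such that
$$w_0=1,\qquad e^{-1}\le\frac{w_{n+1}}{w_n}\le e,\qquad\sum_{n\in I}w_nL_n<\infty.\tag{2-2}$$
In particular $w_n\ge e^{-|n|}$. Define
$$\varepsilon_n=ce^{-|n|},\qquad m_n=\Big\lceil\frac{\max(w_n,w_{n+1})}{\varepsilon_n}\Big\rceil,\qquad\ell_n^+=\frac{w_{n+1}}{m_n},\qquad\ell_{n+1}^-=\frac{w_n}{m_n}.$$
The number under the ceiling is at least $1$, so $m_n$ is at most twice this number. Therefore
$$\frac{\varepsilon_n}{2e}\le\ell_n^+,\ \ell_{n+1}^-\le\varepsilon_n\le c.\tag{2-3}$$
Note that these bounds do not involve $w$.

**2.4. The pieces.** Attach to $S$ collars of outer length $\ell_n^+$ at the circles of color $+$, collars of outer length $\ell_n^-$ at the circles of color $-$, and collars of depth $0$ at the circles of color $0$. This is possible by (2-3). Call the resulting surface $\Sigma_n^\circ$.

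Join the two boundary circles of color $0$ by a flat cylinder of circumference $c$ and length $L_n$, respecting the orientation. We obtain a nonpositively curved surface $\Sigma_n$ of genus one with four boundary circles.

Orient these four circles as the boundary of $\Sigma_n$. The only relation among their homology classes is that their sum is zero. Hence there is a homomorphism $h_n:\pi_1\Sigma_n\to\mathbf R/\mathbf Z$ with values $\pm1/m_n$ on the two circles of color $+$ and $\pm1/m_{n-1}$ on the two circles of color $-$. Define
$$P_n=\big(\tilde\Sigma_n\times\mathbf R/w_n\mathbf Z\big)\big/\pi_1\Sigma_n,\qquad\gamma(x,z)=(\gamma x,\ z+w_nh_n(\gamma)).$$
This is a flat circle bundle over $\Sigma_n$ with fibers of length $w_n$. It is locally isometric to $\Sigma_n\times\mathbf R$.

The part of $P_n$ lying over the flat cylinder will be called its *flat region*. It is the product of $[0,L_n]$ with a flat torus of area $cw_n$.

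**2.5. The gluing.** On a boundary torus of $P_n$ we use the coordinates $(s,z)$, where $s$ is arc length along the oriented boundary of $\Sigma_n$ and $z$ is arc length along the fiber. The two tori of color $+$ in $P_n$ are the quotients of $\mathbf R^2$ by the lattices
$$\Lambda^\pm=\Big\langle(0,w_n),\ \Big(\frac{w_{n+1}}{m_n},\pm\frac{w_n}{m_n}\Big)\Big\rangle.$$
The two tori of color $-$ in $P_{n+1}$ are the quotients by
$$\hat\Lambda^\pm=\Big\langle(0,w_{n+1}),\ \Big(\frac{w_n}{m_n},\pm\frac{w_{n+1}}{m_n}\Big)\Big\rangle.$$

The lattice $\Lambda^\pm$ contains $(w_{n+1},0)$, and $\hat\Lambda^\pm$ contains $(w_n,0)$. It follows that the isometry $(s,z)\mapsto(z,s)$ maps $\Lambda^\pm$ onto $\hat\Lambda^\pm$. We use this isometry to glue the two tori of color $+$ in $P_n$ to the two tori of color $-$ in $P_{n+1}$, for every $n\in I$. Denote the result by $M(w)$ and its universal covering by $X(w)$.

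**2.6. Proposition.** *The manifold $M(w)$ is smooth, orientable and complete, and it is closed if $I$ is finite. Its sectional curvature is nonpositive and has a universal lower bound. Its volume is comparable to $\sum w_nL_n$, with universal constants. The covering $X(w)$ is a Hadamard manifold of bounded geometry.*

*Proof.* Near its boundary each $P_n$ is a product of flat tori with an interval, so the glued metric is smooth. The gluing reverses the outward normal and interchanges the two other coordinates. Hence the orientations of the pieces agree.

The pieces are compact, and a path that crosses one of them has length at least $1$. This gives completeness. The area of $\Sigma_n$ differs from $cL_n$ by a bounded positive amount, which gives the estimate for the volume.

The statements on curvature follow from 2.2, because $M(w)$ is locally the product of a surface and a line. The injectivity radius of a Hadamard manifold is infinite. ∎

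**2.7. Blocks and slabs.** The gluing tori and the boundary tori of the flat regions are totally geodesic. They lift to a locally finite family of disjoint totally geodesic planes in $X(w)$. These planes cut $X(w)$ into convex pieces, whose adjacency graph is a tree. The pieces are of two kinds.

A *block of level $n$* is isometric to $Y\times\mathbf R$, where $Y$ is the universal covering of $\Sigma_n^\circ$. Thus $Y$ is $\tilde S$ with a strip $\mathbf R\times[0,\rho+2]$ attached to each boundary line, carrying the metric of 2.2. Each boundary plane of a block has a color and has coordinates $(s,z)$ as in 2.5. If the corresponding collar has outer length $\ell$, then $s=\ell\theta$, where $\theta$ is arc length on the boundary line of $\tilde S$.

A *slab of level $n$* is isometric to $\mathbf R^2\times[0,L_n]$ and covers the flat region of $P_n$.

The pieces are attached as follows.

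(i) Across a boundary plane of color $\pm$ of a block of level $n$ lies a block of level $n\pm1$, for which this plane has color $\mp$. The coordinates $s$ and $z$ of the two blocks are interchanged, up to additive constants.

(ii) Across a boundary plane of color $0$ lies a slab of level $n$, followed by another block of level $n$, which meets the slab in a plane of color $0$. The product structure of the slab identifies the coordinates $s$ and $z$ of the two blocks, up to signs and additive constants.

## §3. Bi-Lipschitz equivalence of the universal coverings

The surface $\tilde S$ is a fattened tree in the sense of [BN]. Its coloring is bounded, which means that each point lies within a fixed distance of a boundary line of each color. We need the following result, in which boundary lines are measured by arc length.

**3.1. Theorem** (Behrstock–Neumann [BN, Theorems 1.2 and 1.3]). *There are a constant $K\ge1$ and a function $\omega$ with the following property. Let $\psi$ be a $K_0$-bi-Lipschitz homeomorphism between two boundary lines of $\tilde S$ of the same color. Then $\psi$ extends to an $\omega(K_0)$-bi-Lipschitz homeomorphism $\Phi:\tilde S\to\tilde S$ that preserves colors and is $K$-bi-Lipschitz on every other boundary line.*

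The essential point is that $K$ does not depend on $K_0$.

**3.2. Theorem.** *There is a universal constant $A$ such that, for any two weights $w$ and $w'$ on the same set $I$, there is an $A$-bi-Lipschitz homeomorphism $X(w)\to X(w')$.*

Put $B=2eK$. A map between two boundary planes of blocks will be called *admissible* if it has the form
$$(s,z)\mapsto(\psi(s),\chi(z)),$$
where $\psi$ and $\chi$ are $B$-bi-Lipschitz homeomorphisms of the line. We first treat a single block.

**3.3. Lemma.** *Consider blocks of the same level in $X(w)$ and $X(w')$, and an admissible map between boundary planes of the same color. This map extends to a homeomorphism of the blocks that is bi-Lipschitz with a universal constant, preserves colors, and is admissible on every boundary plane.*

*Proof.* Write the blocks as $Y\times\mathbf R$ and $Y'\times\mathbf R$. Let collars of one color have outer lengths $\ell,\ell'$ and depths $\rho,\rho'$ in the two blocks. By (2-3),
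$$\frac1{2e}\le\frac\ell{\ell'}\le2e,\qquad|\rho-\rho'|\le\log(2e)<2.\tag{3-1}$$

Let $(\psi,\chi)$ be the given map. In the coordinate $\theta$, the map $\psi$ becomes $\theta\mapsto\psi(\ell\theta)/\ell'$. This is a $2eB$-bi-Lipschitz homeomorphism between two boundary lines of $\tilde S$ of the same color. Extend it to $\Phi:\tilde S\to\tilde S$ by Theorem 3.1.

Next extend $\Phi$ over each strip by
$$(\theta,r)\mapsto(\Phi(\theta),\sigma(r)),\qquad\sigma(r)=\frac{\rho'+2}{\rho+2}\,r.$$
By (3-1) the slope of $\sigma$ lies in $[1/2,2]$, and $|\sigma(r)-r|\le2$. By (2-1) the ratio $f_{\rho'}(\sigma(r))/f_\rho(r)$ lies between two positive universal constants. Hence the maps of the strips are bi-Lipschitz with a universal constant.

Take the product of the resulting homeomorphism $Y\to Y'$ with $\chi$. It extends the given map. On any other boundary plane it has the form $(\psi_1,\chi)$ with $\psi_1(s)=\ell'\Phi(s/\ell)$, where $\ell,\ell'$ now refer to the color of that plane. On the corresponding line $\Phi$ is $K$-bi-Lipschitz. By (3-1), $\psi_1$ is $B$-bi-Lipschitz. ∎

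**3.4. Proof of Theorem 3.2.** Choose blocks of level $0$ in $X(w)$ and $X(w')$, together with boundary planes of color $0$. Identify these planes by their coordinates, and extend this map over the blocks by Lemma 3.3.

We continue by induction along the tree of 2.7. Suppose that the map has been defined on a block, preserves its level and colors, and is admissible on its boundary planes. Consider a boundary plane $(\psi,\chi):E\to E'$ beyond which the map is not yet defined.

If $E$ has color $\pm$, then by 2.7(i) the next blocks on the two sides have the same level, and $E,E'$ have the same color in them. In the coordinates of these blocks the map is $(\chi,\psi)$, up to additive constants. It is again admissible.

If $E$ has color $0$, then the adjacent slabs have the same width. We extend the map over them as the product of $(\psi,\chi)$ with the identity of the interval. By 2.7(ii) the map on the far boundary plane is admissible for the next blocks.

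In both cases Lemma 3.3 extends the map over the next block. The constant $B$ is the same at every step.

Each block map induces a bijection between the sets of boundary planes. So the construction gives an isomorphism of the two trees and a homeomorphism $X(w)\to X(w')$. This homeomorphism and its inverse multiply lengths by at most a universal constant on each slab, each copy of $\tilde S\times\mathbf R$, and each product of a strip with $\mathbf R$.

These sets are separated by a locally finite family of smooth hypersurfaces. Distances can be computed with paths that cross these hypersurfaces finitely many times. Hence the homeomorphism is bi-Lipschitz with a universal constant. ∎

## §4. The spectrum near zero

We first show that the blocks do not contribute to the spectrum near zero. For a block $Q$, let $\partial_0Q$ be the union of its boundary planes of color $0$.

**4.1. Lemma.** *There is a universal constant $C_0\ge1$ such that every block $Q$ and every $u\in H^1(Q)$ satisfy*
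$$\int_Q|u|^2+\int_{\partial_0Q}|u|^2\le C_0\int_Q|du|^2.\tag{4-1}$$
*No boundary condition is imposed on $u$.*

*Proof.* Since $Q=Y\times\mathbf R$, it is enough by Fubini's theorem to prove the corresponding inequality on $Y$. Below, $C$ denotes various universal constants.

Start with $\tilde S$. The group $\pi_1S$ is free of rank five. Choose a compact fundamental polygon $D\subset\tilde S$ whose side pairings are free generators, and let $a_g$ be the mean value of $u$ on $gD$. The Poincaré inequality on $D$, and on the unions of $D$ with its neighbors, gives
$$\sum_g\int_{gD}|u-a_g|^2+\sum_{g\sim g'}|a_g-a_{g'}|^2\le C\int_{\tilde S}|du|^2.$$
Here $g\sim g'$ denotes adjacency in the Cayley tree.

The family $(a_g)$ is square summable, and a regular tree of valence ten has a spectral gap. Hence $\sum|a_g|^2\le C\sum_{g\sim g'}|a_g-a_{g'}|^2$. Together with the trace inequality on $D$, this gives
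$$\int_{\tilde S}|u|^2+\int_{\partial\tilde S}|u|^2\le C\int_{\tilde S}|du|^2.\tag{4-2}$$

Now consider a strip. If $v\in H^1([0,R])$ and $v(0)=0$, integration by parts gives
$$\int_0^R|v|^2e^{-r}dr\le2\int_0^R|v||v'|e^{-r}dr,$$
because the boundary term at $R$ is nonpositive. By the Cauchy–Schwarz inequality, $\int|v|^2e^{-r}dr\le4\int|v'|^2e^{-r}dr$. Taking $v(r)=u(\theta,r)-u(\theta,0)$ and $R=\rho+2$, we obtain
$$\int_0^{\rho+2}|u(\theta,r)|^2e^{-r}dr\le2|u(\theta,0)|^2+8\int_0^{\rho+2}|\partial_ru|^2e^{-r}dr.\tag{4-3}$$
By (2-1) we may replace $e^{-r}$ by $f_\rho(r)$, at the cost of a universal factor.

On a strip of color $0$ we have $\rho=0$, and
$$|u(\theta,2)|^2\le2|u(\theta,0)|^2+4\int_0^2|\partial_ru|^2dr.\tag{4-4}$$
Integrate (4-3) and (4-4) in $\theta$, sum over the strips, and apply (4-2). ∎

For $R>0$ put
$$T_w(R)=\sum_{L_n\ge R}w_nL_n.$$

**4.2. Theorem.** *There are universal constants $c_1,C_1>0$ and $\eta\in(0,1)$ such that, for every weight $w$ and every $0<\lambda\le\eta$,*
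$$c_1\lambda^3\,T_w(2\pi/\lambda)\ \le\ N_0(M(w);\lambda)\ \le\ C_1\lambda^3\,T_w(\eta/\lambda).\tag{4-5}$$

**4.3. Proof of Theorem 4.2.** Write $X=X(w)$ and $\Gamma=\pi_1M(w)$. Let $W\subset L^2(X)$ be the spectral subspace of the Laplacian for $[0,\lambda^2]$. There are no nonzero harmonic $L^2$ functions, so $N_0(M(w);\lambda)=\dim_\Gamma W$.

The slabs of level $n$ form one $\Gamma$-orbit. The stabilizer of such a slab acts on it as a lattice of covolume $cw_n$.

*The lower bound.* On each slab with $L_n\ge2\pi/\lambda$ take the Dirichlet spectral subspace for $[0,\lambda^2]$, and extend its elements by zero. Let $V\subset L^2(X)$ be the orthogonal sum of these spaces. By 1.1(a), 1.1(c) and (1-2),
$$\dim_\Gamma V\ge\frac{3c}{64\pi^2}\,\lambda^3\,T_w(2\pi/\lambda).$$

Every $u\in V$ belongs to $H^1(X)$ and satisfies $\|du\|\le\lambda\|u\|$. A nonzero function in $H^1(X)$ that is orthogonal to $W$ satisfies $\|du\|>\lambda\|u\|$. Thus the orthogonal projection $V\to W$ is injective, and 1.1(b) gives the lower bound.

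*The upper bound.* Put $\eta=(8C_0)^{-1/2}$ and $R=\eta/\lambda\ge1$. Call a slab *wide* if its width is at least $R$. Let $U$ be the union of all blocks and of all slabs that are not wide.

For a slab $Z$ of width $L$, with one of its boundary planes $E$, we have
$$\int_Z|u|^2\le2L\int_E|u|^2+2L^2\int_Z|du|^2.$$
The plane $E$ is a boundary plane of color $0$ of a block, and each such plane bounds exactly one slab. Sum this inequality over the slabs contained in $U$, and use (4-1). For $u\in H^1(X)$ we get
$$\int_U|u|^2\le2C_0R^2\int_U|du|^2=\frac1{4\lambda^2}\int_U|du|^2.\tag{4-6}$$

Let $V'$ be the orthogonal sum, over the wide slabs, of the Neumann spectral subspaces for $[0,4\lambda^2]$. Restriction to the wide slabs, followed by orthogonal projection, defines a bounded $\Gamma$-map $W\to V'$.

Suppose that $u$ lies in the kernel of this map. Then $\int|du|^2\ge4\lambda^2\int|u|^2$ on each wide slab. By (4-6) the same inequality holds on $U$, and hence on $X$. But $\|du\|\le\lambda\|u\|$ for $u\in W$, so $u=0$.

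By 1.1 and (1-2) with $\mu=2\lambda$,
$$\dim_\Gamma W\le\dim_\Gamma V'\le\sum_{L_n\ge R}\frac{cw_n\lambda^2}{\pi}\Big(1+\frac{2\lambda L_n}{\pi}\Big).$$
In this sum $1\le\lambda L_n/\eta$. The upper bound follows. ∎

## §5. Manifolds with prescribed Novikov–Shubin invariants

We write $f\asymp g$ if the ratio $f/g$ lies between two positive constants.

**5.1. Theorem.** *There are a constant $A$ and complete orientable Riemannian 3-manifolds $M_\alpha$, where $\alpha\in[3,\infty]$, with the following properties.*

(1) *Each $M_\alpha$ has finite volume and sectional curvature $-1\le K\le0$, and its universal covering has bounded geometry.*

(2) *The universal coverings of any two of these manifolds are $A$-bi-Lipschitz homeomorphic.*

(3) $\alpha_0(M_\alpha)=\alpha$. *For $3<\alpha<\infty$ one has $N_0(M_\alpha;\lambda)\asymp\lambda^\alpha$ as $\lambda\to0$.*

By Lemma 1.3, no other value of $\alpha_0$ can occur for a nonpositively curved manifold whose universal covering belongs to this bi-Lipschitz class.

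The same failure occurs in every degree.

**5.2. Theorem.** *For every $k\ge0$ there are complete manifolds of dimension $2k+3$, with finite volume and curvature $-1\le K\le0$, whose universal coverings have bounded geometry and are uniformly bi-Lipschitz homeomorphic, and whose invariants $\alpha_k$ take all values in $[3,\infty]$.*

For closed manifolds the construction gives different exponents on arbitrarily long ranges of $\lambda$.

**5.3. Theorem.** *Let $3<\alpha<\beta<\infty$. There are constants $A,C,\lambda_0>0$ such that for every $\delta\in(0,\lambda_0)$ there exist closed orientable 3-manifolds $M$ and $M'$ with the following properties.*

(1) *Their curvatures lie in $[-1,0]$, and their volumes lie in $[C^{-1},C]$.*

(2) *Their universal coverings are $A$-bi-Lipschitz homeomorphic.*

(3) *For $\delta\le\lambda\le\lambda_0$,*
$$C^{-1}\lambda^\alpha\le N_0(M;\lambda)\le C\lambda^\alpha,\qquad C^{-1}\lambda^\beta\le N_0(M';\lambda)\le C\lambda^\beta.$$

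*Consequently, for closed manifolds with bi-Lipschitz equivalent universal coverings there is no estimate*
$$N_0(M;\lambda)\le D\,N_0(M';D\lambda),\qquad0<\lambda\le D^{-1},\tag{5-1}$$
*with $D$ depending only on the dimension, the bi-Lipschitz constant, and bounds for the curvatures and the volumes.*

In the proofs we multiply all the metrics by one universal constant, chosen so that the curvature is at least $-1$. This changes the variable $\lambda$ and the volumes by universal factors, and it does not affect the exponents.

**5.4. Proof of Theorem 5.1.** Take $I=\mathbf Z$. We put $M_\alpha=M(w)$ for a weight $w$ chosen below. Properties (1) and (2) then follow from Proposition 2.6 and Theorem 3.2.

Let $3<\alpha<\infty$. Put $b=\alpha-1>2$ and
$$w_n=\Big(1+\frac{|n|}b\Big)^{-b}.\tag{5-2}$$
Consecutive values of $\log w_n$ differ by at most $b\log(1+1/b)\le1$. Also $w_nL_n\asymp L_n^{1-b}$, which is summable. So $w$ is a weight, and $T_w(R)\asymp R^{2-b}$ for $R\ge1$. By (4-5),
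$$N_0(M_\alpha;\lambda)\asymp\lambda^3\lambda^{b-2}=\lambda^\alpha.$$

For $\alpha=3$ take
$$w_n=\Big(1+\frac{|n|}{10}\Big)^{-2}\Big(\log\Big(e+\frac{|n|}{10}\Big)\Big)^{-2}.$$
This satisfies (2-2), and $T_w(R)\asymp1/\log R$ for $R\ge2$. Hence $N_0(M_3;\lambda)\asymp\lambda^3/\log(1/\lambda)$, and $\alpha_0(M_3)=3$.

For $\alpha=\infty$ take $w_n=e^{-|n|}$. Then $T_w(R)$ is positive for all $R$ and decays exponentially. By (4-5), $N_0(M_\infty;\lambda)$ is positive for all $\lambda>0$ and decays faster than any power of $\lambda$. Hence $\alpha_0(M_\infty)=\infty$. ∎

**5.5. Proof of Theorem 5.2.** The case $k=0$ is Theorem 5.1. For $k\ge1$ let $H$ be a closed hyperbolic manifold of dimension $2k$, and consider the products $M_\alpha\times H$. They have the required volume, curvature and bi-Lipschitz properties.

On hyperbolic $2k$-space, the spectrum of the Laplacian on $L^2$ forms is contained in $\{0\}\cup[1/4,\infty)$. The value $0$ occurs only in degree $k$, where the harmonic forms have positive von Neumann dimension $b_k^{(2)}(H)$; see [Dod] and [Don].

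The $k$-forms on the product covering split into tensor products of $j$-forms on the first factor and $(k-j)$-forms on the second. The Laplacian acts on each summand as the sum of the two Laplacians. Therefore only the summand $j=0$ has spectrum below $1/4$, and
$$N_k(M_\alpha\times H;\lambda)=b_k^{(2)}(H)\,N_0(M_\alpha;\lambda)\qquad(0<\lambda<1/2).$$
Thus $\alpha_k(M_\alpha\times H)=\alpha$. ∎

**5.6. Proof of Theorem 5.3.** Take $I=\mathbf Z/2q\mathbf Z$. Let $w$ and $w'$ be given by (5-2) with $b=\alpha-1$ and $b=\beta-1$. Put $M=M(w)$ and $M'=M(w')$. By Proposition 2.6 and Theorem 3.2, properties (1) and (2) hold with constants independent of $q$.

For either weight, $T(R)\le C'R^{2-b}$ for all $R\ge1$, with $C'$ independent of $q$. If $1\le R\le q/2$, the terms with $R\le L_n\le2R$ alone give $T(R)\ge R^{2-b}/C'$, after enlarging $C'$. By (4-5), before rescaling, the estimates in (3) hold for $4\pi/q\le\lambda\le\eta$. It remains to take $q$ large.

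To prove the last assertion, fix $D\ge1$. Since $\alpha<\beta$, we can choose $\lambda$ so small that
$$\lambda\le D^{-1},\qquad D\lambda<\lambda_0,\qquad C^{-1}\lambda^\alpha>DC(D\lambda)^\beta.$$
The manifolds constructed for $\delta=\lambda$ violate (5-1). ∎

**5.7. Remark.** Each closed manifold in Theorem 5.3 has a spectral gap on functions, as one sees from (4-5) with $\eta/\lambda>q+1$. So these pairs have equal invariants $\alpha_0=\infty^+$, and they are not counterexamples to Gromov's question for closed manifolds. The manifolds of Theorem 5.1 have infinite topological type. Our construction does not decide whether examples of finite topological type exist.
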